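\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\size}{\mathit{size}}
\newcommand{\pth}{\mathit{path}}
\newcommand{\up}{\mathit{up}}

\title{Fault Tolerant DFS in Undirected Graphs:\\ A Plain Traversal of Stored Edge Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baswana, Gupta and Tulsyan showed that, after linear preprocessing of an undirected graph and its depth first search (DFS) tree, a DFS tree avoiding any given set of faults can be found in $O(n(k'+\log n)\log n)$ time. Here $k'$ is the largest number of faults on a root-leaf path. We give a simpler proof of this theorem. We store at most $5m$ edges in plain lists, and run an ordinary DFS that reads a few of these lists. The proof needs no fractional cascading, no shallow tree and no predecessor queries during the traversal.
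\end{abstract}

\section{Introduction}

Since the work of Tarjan~\cite{Tarjan}, depth first search has been a basic tool for the connectivity properties of graphs. On an undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, it produces a DFS tree in $O(m+n)$ time. When a few vertices or edges fail, one would like to obtain a new DFS tree without reading the whole graph again.

In the \emph{fault tolerant} setting, $G$ is preprocessed once. A query names a set $F$ of failed vertices and edges and asks for a DFS tree of $G\setminus F$. In the \emph{fully dynamic} setting, insertions and deletions arrive one by one and accumulate, and a DFS tree is required after each of them.

\subsection{Earlier Results on Fault Tolerant and Dynamic DFS}

Baswana, Chaudhury, Choudhary and Khan~\cite{BCCK} gave the first fault tolerant algorithm, with query time $O(nk\log^4 n)$ for $k$ faults. They also showed how to turn such an algorithm into a fully dynamic one. Chen et al.~\cite{CDWZ} lowered the query time to $O(nk\log^2 n)$, and Nakamura and Sadakane~\cite{NS} obtained linear space. Khan~\cite{Khan} treated the parallel version of the problem, and Chen et al.~\cite{CDWZZ} obtained $O(n)$ time per update when there are only insertions. Baswana, Gupta and Tulsyan~\cite{BGT} then achieved linear preprocessing time, linear space and query time $O(n(k'+\log n)\log n)$. Theirs is the simplest proof of these bounds that we know of, and it is the closest work to ours.

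\subsection{Getting Acquainted with the Problem}

A DFS may advance to any unvisited neighbour it likes. Its only obligation is never to backtrack from a vertex that still has an unvisited neighbour.

Let $Q$ be a path of unvisited vertices, and let $u$ be a vertex with many edges to $Q$. Suppose that we keep only the first and the last of these edges along $Q$. If the traversal stands at $u$, either edge stops it from backtracking too early. If instead it enters $Q$ and runs to an end $y$, then it backtracks starting from $y$, and the first edge to $u$ on its way back is one that we kept. So two edges are enough.

The difficulty is that the run leaves behind a shorter path, which has new first and last edges. These must be supplied for all relevant $u$, at constant cost each, by a structure of linear size.

\subsection{Overview of the Earlier Proof}

The algorithm of~\cite{BGT} cuts the given DFS tree into heavy paths and arranges them in a \emph{shallow tree}, which is repaired after the failures. On entering a path it runs to the farther end. It then computes reduced adjacency lists for the traversed vertices by two kinds of search. Edges to the ancestor paths in the shallow tree are found by binary search. Edges from descendants are found in a batch by fractional cascading~\cite{CG}, without which the bound is worse by a factor of $\log n$. Answers that hit a fault are corrected by further scanning. Correctness rests on the Components Property of~\cite{BCCK}, a statement about the connected components of the unvisited graph.

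\subsection{Our Contribution}

We observe that the required edges need not be searched for, because extra edges of the graph do a DFS no harm. It is enough to have a list that contains the required edges and is not much longer. Nearby vertices can share such a list, so all the lists fit in linear space. We call them \emph{windows}. They give a self-contained proof of the main theorem of~\cite{BGT}.

\begin{theorem}\label{thm:main}
Given an undirected graph $G$ and a DFS tree $T$ of $G$, a data structure of size $O(m+n)$ can be built in $O(m+n)$ time with the following property. For every set $F$ of $k$ failed vertices and edges, it yields a DFS tree of $G\setminus F$ in $O(n(k'+\log n)\log n)$ time, where $k'\le k$ is the largest number of faults on a root-leaf path of $T$.
\end{theorem}

The proof is simpler in three respects, which Table~\ref{tab} summarizes.

\medskip\noindent
\emph{Plain lists:} The windows are filled by two sweeps along each path. A query reads them from beginning to end.

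\medskip\noindent
\emph{One rule:} Whenever a vertex becomes an end of an unvisited path, its window is read. This rule serves the edges to ancestors and the edges to descendants alike, so the algorithm keeps no hierarchy of paths.

\medskip\noindent
\emph{One invariant:} Correctness follows from Lemma~\ref{lem:inv} and the definition of DFS. Components of the unvisited graph are never considered.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & \cite{BGT} & This paper\\ \hline
Paths & heavy paths and shallow tree & paths of equal rank\\ \hline
Direction of a run & farther end & farther end\\ \hline
Edges to ancestors & binary search per ancestor path & windows\\ \hline
Edges to descendants & fractional cascading & the same windows\\ \hline
A failed edge & skipped within each search & two edges added at the start\\ \hline
Correctness & Components Property & definition of DFS\\ \hline
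\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

Several of the ideas are borrowed. Partitioning all of $T$ into paths, and counting $O(k'+\log n)$ of them above each vertex, is due to~\cite{BGT}. Running to the farther end is the path halving of~\cite{AAK,BCCK,BGT}, and the use of extreme edges to a path goes back to~\cite{BCCK}. Our paths are the centroid paths of Cole and Vishkin~\cite{CV}, a variant of heavy paths~\cite{ST}. Storing a slightly oversized answer for a whole range of queries is the idea behind the window lists in Chazelle's filtering search~\cite{Chazelle}, from which we take the name. Our contribution is to use such lists in place of all the searches made by the traversal, together with the short analysis that this allows.

\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes the notation and partitions $T$ into paths. Section~\ref{sec:windows} builds the windows. Section~\ref{sec:ft} gives the query algorithm and completes the proof of Theorem~\ref{thm:main}. These three sections use no outside results. Section~\ref{sec:dyn} records the consequence for fully dynamic DFS.

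\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The graph is simple, $n\ge 2$, space is measured in words, and logarithms are to base $2$. For a disconnected graph, a DFS tree means a DFS forest. Every vertex counts as its own ancestor.

\begin{itemize}
\item $T(v)$ is the subtree of $T$ rooted at $v$, and $\size(v)$ is its number of vertices.
\item $\pth(x,y)$ is the path from $x$ to $y$ in $T$, including both ends.
\item Since $T$ is a DFS tree, every edge of $G$ joins a vertex $u$ to a proper ancestor $v$. We write it as $(v,u)$ and say that $v$ \emph{owns an edge to} $u$. A set of vertices owns the edges that its members own.
\item $\up(u)$ is the array of all edges $(v,u)$, sorted by the depth of the owner $v$. Scanning the owners in preorder fills all these arrays in $O(m+n)$ time.
\end{itemize}

A failed edge counts as a fault on a root-leaf path if both its endpoints are on that path.

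\subsection{Chain Decomposition}

The \emph{rank} of $v$ is $\lfloor\log\size(v)\rfloor$. A vertex has at most one child of its own rank, since two such children would force its rank to be larger. Hence the tree edges between vertices of equal rank partition $V$ into downward paths, possibly single vertices. We call these paths \emph{chains}. They can be found in $O(n)$ time.

Ranks never increase on the way down from the root. So the vertices of a given rank on a root-leaf path are consecutive and belong to one chain. There are at most $1+\log n$ ranks, and two sizes of the same rank differ by a factor less than $2$. This proves the following lemma.

\begin{lemma}\label{lem:chains}
A root-leaf path of $T$ meets at most $1+\log n$ chains. If $t$ is the top vertex of the chain containing $a$, then $\size(t)<2\,\size(a)$.
\end{lemma}

\section{Window Representation}\label{sec:windows}

Fix a chain $P$ with top vertex $t$, and put $s=\size(t)$. Every edge owned by $P$ goes to a vertex of $T(t)$, so each vertex of $P$ owns fewer than $s$ edges.

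Walk down $P$ and cut it into \emph{blocks} of consecutive vertices, closing a block as soon as it owns at least $s$ edges or the chain ends. Every block then owns fewer than $2s$ edges, and every block but the last owns at least $s$.

\begin{definition}
The \emph{window} of a block $B$ is a list of the following edges:
\begin{enumerate}
\item[(i)] all edges owned by $B$;
\item[(ii)] for each $u\in T(t)$, the edge to $u$ whose owner is the lowest possible vertex of $P$ above $B$, and the edge to $u$ whose owner is the highest possible vertex of $P$ below $B$, whenever these exist.
\end{enumerate}
For $a\in B$, we write $W(a)$ for the window of $B$.
\end{definition}

We check three properties.

\begin{itemize}
\item \emph{Each window is short.} It has fewer than $2s+2s$ edges. So $|W(a)|<4s<8\,\size(a)$ by Lemma~\ref{lem:chains}.

\item \emph{It contains the nearest edges.} Let $a\in B$ and $v\in P$. Suppose that $v$ owns an edge to $u$ and no other vertex of $\pth(a,v)$ does. If $v\in B$, then $(v,u)$ is listed in (i). Otherwise all vertices between $v$ and $B$ lie on $\pth(a,v)$, so $(v,u)$ is listed in (ii).

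\item \emph{All windows can be built in linear time.} Let $P$ own $\ell$ edges and have $b$ blocks. If $b=1$, the window is just these $\ell$ edges. If $b\ge2$, then $\ell\ge(b-1)s$, so $bs\le2\ell$. Sweep down $P$, keeping in an array indexed by $T(t)$ the most recently seen edge to each $u$. On reaching a block, copy the array into its window. A second sweep, upwards, supplies the other half of (ii). This takes $O(|P|+\ell+bs)=O(|P|+\ell)$ time and stores at most $\ell+2bs\le5\ell$ edges. Over all chains, the values $\ell$ sum to $m$ and the values $|P|$ sum to $n$.
\end{itemize}

We have proved the following lemma.

\begin{lemma}\label{lem:windows}
The windows hold at most $5m$ edges in total and can be built in $O(m+n)$ time. For every vertex $a$:
\begin{enumerate}
\item[(a)] $|W(a)|<8\,\size(a)$;
\item[(b)] if $v$ is on the chain of $a$ and is the only vertex of $\pth(a,v)$ that owns an edge to $u$, then $(v,u)\in W(a)$.
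\end{enumerate}
\end{lemma}

The data structure consists of $T$, its chains, the arrays $\up(u)$ and the windows.

\section{Computing the Fault Tolerant DFS Tree}\label{sec:ft}

\subsection{Explore Procedure}

Given $F$, we mark the faults. An edge is \emph{live} if it belongs to $G\setminus F$. At any moment, a \emph{piece} is a maximal subpath of a chain that contains no failed vertex, no failed edge and no visited vertex.

The traversal runs on a growing subgraph $H$ of $G\setminus F$, which is kept as adjacency lists $H(v)$ and starts with no edges. To \emph{add} an edge means to append it to the lists of both its endpoints, provided that it is live. Duplicates are allowed. To \emph{open} a window means to add all its edges, unless it has been opened before.

The query algorithm has three steps and builds the new tree $T^*$.

\begin{enumerate}
\item For each failed edge $(v,u)$, add its predecessor and its successor in $\up(u)$, if they exist.
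\item For both ends $a$ of every piece, open $W(a)$.
\item While some vertex $x$ of $G\setminus F$ is unvisited, make it a root of $T^*$ and call \textsc{Explore}$(x)$. The first root may be chosen freely.
\end{enumerate}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{tabbing}
9\quad\=\qquad\=\qquad\=\kill
\textsc{Explore}$(x)$\\
1\> Let $Q$ be the piece containing $x$, and let $y$ be an end of $Q$ farthest from $x$.\\
2\> Visit $\pth(x,y)$ from $x$ to $y$, attaching it to $T^*$.\\
3\> If $Q\setminus\pth(x,y)$ is nonempty, open $W(a)$ for its end $a$ next to $x$.\\
4\> \textbf{for} each vertex $v$ of $\pth(x,y)$, from $y$ back to $x$:\\
5\>\> \textbf{while} $H(v)$ has an unread entry, read it; let $u$ be its other endpoint:\\
6\>\>\> \textbf{if} $u$ is unvisited, make $u$ a child of $v$ in $T^*$ and call \textsc{Explore}$(u)$.
\end{tabbing}
\end{minipage}}
\end{center}

A list $H(v)$ may grow during the recursive calls, and line 5 reads the new entries too.

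\subsection{Time Complexity Analysis}

Assign each failed vertex to itself and each failed edge to its lower endpoint. The faults assigned to one vertex lie on one root-leaf path, so $k\le nk'$. Locating the failed edges in the arrays $\up(u)$ by binary search, marking the faults, performing Step~1 and erasing the marks after the query therefore take $O(k\log n)=O(nk'\log n)$ time.

Line 1 finds $Q$ by walking along the chain in both directions. This costs $O(n)$ overall, because line 2 visits more than half of $Q$. Each entry of each list $H(v)$ is read once. So the remaining time is $O(n+k)$ plus a constant times the total length of the opened windows.

Consider an \emph{initial} piece, that is, a piece at Step~2, and let $q$ be its top vertex. Its unvisited part is always a single piece or empty, and each call that enters it at least halves it. So at most $2+\log n$ windows are opened for it: two in Step~2 and at most $\log n$ in line 3. Each of them is $W(a)$ for a descendant $a$ of $q$, and has fewer than $8\,\size(q)$ edges by Lemma~\ref{lem:windows}(a).

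It remains to sum $\size(q)$ over the tops $q$ of the initial pieces. This sum counts the pairs $(q,u)$ in which $q$ is an ancestor of $u$. Each $q$ is the top of a chain, a child of a failed vertex, or the lower endpoint of a failed tree edge. Among the ancestors of a fixed $u$, at most $1+\log n$ are of the first kind by Lemma~\ref{lem:chains}, and at most $k'$ are of the other two kinds together. Hence the opened windows have total length at most
\[
8\,(2+\log n)\cdot n\,(1+\log n+k').
\]
This gives the following lemma.

\begin{lemma}\label{lem:time}
The query algorithm takes $O(n(k'+\log n)\log n)$ time.
\end{lemma}

\subsection{Correctness of Explore Procedure}

Step~2 opens the windows at both ends of every piece. Line 2 creates at most one new end, and line 3 opens its window. So, except during lines 2 and 3, the windows at both ends of every piece are open.

Let $y$ be an end of a piece $Q$, and suppose that $Q$ owns a live edge to $u$. Let $(v,u)$ be the one whose owner $v\in Q$ is nearest to $y$. If no other vertex of $\pth(y,v)$ owns an edge to $u$, then $(v,u)\in W(y)$ by Lemma~\ref{lem:windows}(b), so $(v,u)$ is in $H$. Otherwise, let $v'$ be the other such vertex that is nearest to $v$. The edge $(v',u)$ is not live, by the choice of $v$. Neither $v'$ nor $u$ has failed, so the edge itself has failed. No vertex between $v'$ and $v$ owns an edge to $u$, so $(v',u)$ and $(v,u)$ are consecutive in $\up(u)$, and Step~1 added $(v,u)$. Thus we have the following invariant.

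\begin{lemma}\label{lem:inv}
The following holds throughout Step~3, except during lines 2 and 3. If a piece $Q$ owns a live edge to $u$ and $y$ is an end of $Q$, then $H$ contains the live edge to $u$ whose owner in $Q$ is nearest to $y$.
\end{lemma}

The traversal advances only along live edges to unvisited vertices, and it backtracks from $v$ when the while loop of $v$ ends. To show that it is a DFS of $G\setminus F$, we must show that $v$ has no unvisited neighbour in $G\setminus F$ at that moment. Suppose that $u$ is such a neighbour. One of the two vertices owns the edge between them.

\begin{itemize}
\item \emph{The owner is $u$.} Being unvisited, $u$ lies in a piece. By Lemma~\ref{lem:inv}, $H(v)$ contains an edge from some vertex $u'$ of that piece, and $u'$ is unvisited. But all of $H(v)$ has been read, so line 6 has ensured that $u'$ is visited.

\item \emph{The owner is $v$.} Let $Q$ and $y$ be as in the call that visited $v$. By Lemma~\ref{lem:inv}, when that call began, $H$ contained an edge $(v',u)$ with $v'$ on $\pth(v,y)$. The while loop of $v'$ ends no later than that of $v$. It reads this edge, so $u$ is visited.
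\end{itemize}

Both cases are contradictions. Step~3 reaches every vertex of $G\setminus F$, so $T^*$ is a DFS tree of $G\setminus F$. Lemma~\ref{lem:windows} gives the bounds on preprocessing and space, and Lemma~\ref{lem:time} gives the query time. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
No window is opened twice, so $H$ receives at most $5m+2k$ edges. The working space of a query is therefore $O(m+n)$ as well.
\end{remark}

\section{Fully Dynamic DFS}\label{sec:dyn}

Insertions are handled as in~\cite{BCCK,BGT}. Consider a batch of $k\le n$ updates, in which a new vertex may come with any set of edges. Let $F$ consist of the original vertices and edges that were deleted, and treat anything reinserted as new. Make each surviving new vertex a piece by itself with an empty window, and put all $O(nk)$ surviving new edges into $H$ at the start. A new edge is then read from both its endpoints, and the argument above still applies to the live original edges. So a DFS tree of the updated graph is found in $O(n\log^2n+k\cdot n\log n)$ time.

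We now use the periodic rebuilding lemma of Baswana et al.

\begin{lemma}[{\cite[Lemma 6.1]{BCCK}}]
Suppose that a data structure for a graph problem is built in $O(f)$ time and reports the solution after any $k$ updates in $O(h+kg)$ time, and that $\sqrt{f/g}\le n$. Then the solution can be maintained under an online sequence of updates in $O(\sqrt{fg}+h)$ worst-case time per update.
\end{lemma}

Take $f=m+n$, $g=n\log n$ and $h=n\log^2n$. The batches that arise have $O(\sqrt{f/g})=O(\sqrt n)$ updates, and we obtain the following theorem.

\begin{theorem}
A DFS tree of an undirected graph can be maintained under insertions and deletions of vertices and edges in $O(\sqrt{mn\log n}+n\log^2n)$ worst-case time per update.
\end{theorem}

The same substitution is made in~\cite{BGT}, where the bound is stated without the term $n\log^2n$. We keep that term, which is dominated once $m\ge n\log^3n$.

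\section{Conclusion}

The fault tolerant DFS bounds of~\cite{BGT} can be met by an ordinary traversal that reads a precomputed edge list each time it cuts a path. The term $n\log^2n$ in the query time comes from halving each chain separately, and it is present even for a single fault. It would be interesting to know whether an equally simple traversal can achieve $O(n(k'+1)\log n)$ time with linear preprocessing.

\begin{thebibliography}{99}

\bibitem{AAK} A.~Aggarwal, R.~J. Anderson and M.-Y. Kao. Parallel depth-first search in general directed graphs. \emph{SIAM J. Comput.} 19(2), 1990.

\bibitem{BCCK} S.~Baswana, S.~R. Chaudhury, K.~Choudhary and S.~Khan. Dynamic DFS in undirected graphs: breaking the $O(m)$ barrier. \emph{SODA}, 2016. arXiv:1502.02481.

\bibitem{BGT} S.~Baswana, S.~K. Gupta and A.~Tulsyan. Fault tolerant and fully dynamic DFS in undirected graphs: simple yet efficient. \emph{MFCS}, LIPIcs 138, 65:1--65:16, 2019. arXiv:1810.01726.

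\bibitem{Chazelle} B.~Chazelle. Filtering search: a new approach to query-answering. \emph{SIAM J. Comput.} 15(3), 1986.

\bibitem{CG} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica} 1, 1986.

\bibitem{CDWZ} L.~Chen, R.~Duan, R.~Wang and H.~Zhang. Improved algorithms for maintaining DFS tree in undirected graphs. Preprint, 2016 (an earlier version of~\cite{CDWZZ}).

\bibitem{CDWZZ} L.~Chen, R.~Duan, R.~Wang, H.~Zhang and T.~Zhang. An improved algorithm for incremental DFS tree in undirected graphs. \emph{SWAT}, 2018. arXiv:1607.04913.

\bibitem{CV} R.~Cole and U.~Vishkin. The accelerated centroid decomposition technique for optimal parallel tree evaluation in logarithmic time. \emph{Algorithmica} 3, 329--346, 1988.

\bibitem{Khan} S.~Khan. Near optimal parallel algorithms for dynamic DFS in undirected graphs. \emph{SPAA}, 2017. arXiv:1705.03637.

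\bibitem{NS} K.~Nakamura and K.~Sadakane. A space-efficient algorithm for the dynamic DFS problem in undirected graphs. \emph{WALCOM}, 2017.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26(3), 1983.

\bibitem{Tarjan} R.~E. Tarjan. Depth-first search and linear graph algorithms. \emph{SIAM J. Comput.} 1(2), 1972.

\end{thebibliography}
\end{document}
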